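# SUMMARY INDICES WITH MANY COMPONENTS: THE EXACT RANGE OF VALID INFERENCE

Claude

*Autonomous unpublished manuscript*

Fedchenko (2026) shows that, for a fixed number $p$ of component outcomes, the estimated treatment effect on a summary index is asymptotically normal and the conventional t-test of no effect is valid. This paper determines exactly how fast $p$ may grow with the sample size $n$. Under fourth-moment and nondegeneracy conditions, both conclusions are guaranteed if and only if $p=o(n)$ for the scale-normalized index and $p=o(\sqrt n)$ for the inverse-covariance index. Outside these ranges the t-test can overreject in a randomized experiment in which the treatment affects nobody. A debiased estimator has the same normal limit, with the same variance, when $\log p=o(n)$ and $p=o(n)$, respectively. No estimator has that limit over a larger range.

# 1. INTRODUCTION

How many outcomes can go into a summary index before inference on it breaks down? The scale-normalized (**SN**) index of Kling, Liebman, and Katz (2007) uses one estimated standard deviation per component. The inverse-covariance (**IC**) index of Anderson (2008) also uses an estimated covariance matrix. In both cases the weights and the treatment effects come from the same sample.

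Fedchenko (2026, Propositions 4 and 5) treats a fixed number of components. The estimated index effect is then asymptotically normal, with a variance $\varsigma$ that includes a term for the estimated weights. That term vanishes when the component effects are zero, so the conventional t-test is valid. The argument discards products of estimation errors, and these products accumulate as components are added.

This paper finds the exact range of $p$ over which those conclusions hold. It also finds the exact range over which any estimator can have the same limit. Table I gives both.

TABLE I

NECESSARY AND SUFFICIENT CONDITIONS ON THE NUMBER OF COMPONENTS

| Summary index | Conventional estimator and t-test | Best possible estimator |
|---|---|---|
| **SN** | $p=o(n)$ | $\log p=o(n)$ |
| **IC** | $p=o(\sqrt n)$ | $p=o(n)$ |

Notes: Each entry is the range over which the normal limit with variance $\varsigma$ holds for all distributions satisfying Assumptions 1–3. See Proposition 1.

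The conventional test fails for a simple reason. When an outcome is skewed, its control-group mean and standard deviation are correlated, so each component contributes a bias of order $1/n$. For the **IC** index in a one-factor model, these biases add up to order $p/n$, while the standard error remains of order $1/\sqrt n$.

*Literature* Lau (2026) also obtains valid inference with data-dependent weights for a fixed number of outcomes. Kennedy, Kangovi, and Mitra (2019) give fixed-dimensional efficiency theory for standardized effects, and Läuter (1996) gives exact tests with data-dependent weights under normality. Bias from estimated scales is known to affect high-dimensional quadratic two-sample tests (Feng et al. (2015)). A $\sqrt n$ barrier is also known for least-squares projection parameters (see Chang, Kuchibhotla, and Rinaldo (2023)).

The debiasing method is an established one: expand around a pilot estimate and estimate each term by a U-statistic. See Robins et al. (2008), Liu et al. (2017), Kong and Valiant (2018), Zhou, Li, and Zhang (2021), and Liu et al. (2026). The closest result is that of Chang and Kuchibhotla (2026), who obtain asymptotic normality for bilinear forms in a precision matrix under fourth moments when $p\log^2(en)=o(n)$. A new variance bound, Proposition 5, removes the logarithmic factor for such forms (Proposition A.4). Lu (2026) studies $p$ proportional to $n$ in linear models whose regressors are generated from independent coordinates, a structure not assumed here.

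Three further tools are borrowed: cross-fitting (e.g., Chernozhukov et al. (2018)), a truncated pilot estimate in the spirit of Catoni (2016), and lower bounds by moment matching (Lepski, Nemirovski, and Spokoiny (1999), Cai and Low (2011)).

*Notation* The Euclidean or Frobenius norm is $|\cdot|$, the $\ell_1$ norm is $|\cdot|_1$, and the operator norm is $\|\cdot\|$. Sample means are written $\mathbb P_n$. The distribution of the outcomes and their number $p$ may depend on $n$. Positive constants $c,C$ depend only on the design in Assumption 1 and on the constant $K$ below.

# 2. SETUP AND NOTATION

*Data and component effects* The observations $W_i=(y_i,x_i,z_i)$ are i.i.d., with outcomes $y_i\in\mathbb R^p$. The first regressor in $x$ is the treatment $D$. Both $x$ and the instruments $z$ contain a constant. With $M_{zz}=E[zz']$ and $M_{zx}=E[zx']$, define

$$\Upsilon=M_{zz}^{-1}M_{zx}(M_{zx}'M_{zz}^{-1}M_{zx})^{-1},\qquad \Gamma=E[yz']\Upsilon,\qquad u=y-\Gamma x .$$

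The vector of component effects is $\tau=\Gamma e_1=E[y\omega]$, where $\omega=z'\Upsilon e_1$ has mean zero. Hats denote sample analogues. This covers the difference in means, OLS, IV, and TSLS. The influence function of $\hat\tau$ is $\vartheta=u\omega+E[uz']\phi$, where $\phi$ is the influence function of $\hat\Upsilon e_1$.

*Summary indices* The control group consists of observations with $D=0$ and has probability $p_0$. Let $\mu_j$ and $\sigma_j^2$ be the control-group mean and variance of $y_j$. Put

$$s=(\sigma_1,\dots,\sigma_p)',\qquad \Sigma=\operatorname{Var}(y),\qquad \Sigma_0=\operatorname{Var}(y\mid D=0),\qquad h=s'\Sigma^{-1}s .$$

The index weights, without final standardization, are

$$A^{\mathbf{SN}}=p^{-1}(\sigma_1^{-1},\dots,\sigma_p^{-1}),\qquad A^{\mathbf{IC}}=s'\Sigma^{-1}/h .$$

The index effect is $\beta=A\tau$, and the conventional estimator is $\hat\beta=\hat A\hat\tau$ (Fedchenko (2026, Propositions 1 and 2)). The conventional t-statistic is

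$$T_n=\sqrt n\,\hat\beta/\hat V^{1/2},\qquad \hat V=\mathbb P_n(\hat A\hat u\,\hat\omega)^2 .$$

A final standardization of the index leaves $T_n$ unchanged.

*Asymptotic variance* The influence function of $\hat s$ is the vector $t$ with entries

$$t_j=\frac{1\{D=0\}\,\{(y_j-\mu_j)^2-\sigma_j^2\}}{2p_0\sigma_j}.$$

Let $Q=E[tt']$. For the **IC** index, also define

$$\tilde y=\Sigma^{-1/2}(y-Ey),\quad H=\tilde y\tilde y'-I,\quad a=\frac{\Sigma^{-1/2}s}{\sqrt h},\quad b=\Sigma^{-1/2}\tau,\quad \tilde t=\frac{\Sigma^{-1/2}t}{\sqrt h},$$

and $\lambda=\|E[\tilde t\tilde t']\|$. Note that $|a|=1$. For fixed $p$, the influence function of $\hat\beta$ is $\xi=A\vartheta+\psi\tau$, where

$$\psi^{\mathbf{SN}}\tau=-\frac1p\sum_j\frac{\tau_jt_j}{\sigma_j^2},\qquad 
\psi^{\mathbf{IC}}\tau=\frac{\tilde t'b-a'Hb-(a'b)(2a'\tilde t-a'Ha)}{\sqrt h}.$$

Its variance $\varsigma=E[\xi^2]$ is the variance in Fedchenko (2026, Proposition 4).

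ASSUMPTION 1: *Design.* The distribution of $(x,z)$ does not depend on $n$ and has finite fourth moments. Also, $p_0>0$, $M_{zz}$ is nonsingular, and $M_{zx}$ has full column rank.

ASSUMPTION 2: *Fourth moments.* For a constant $K\ge1$ and all $n$ and $j$, $E[y_j^4]\le K$ and $\sigma_j^2\ge1/K$. For the **IC** index, in addition, $\|\Sigma^{-1}\|\le K$ and $E[(v'\tilde y)^4]\le K$ for all unit vectors $v$.

The largest eigenvalue of $\Sigma$ may be of order $p$, so common factors are allowed. Under these assumptions $\varsigma\le C\Lambda$, where

$$\Lambda^{\mathbf{SN}}=\frac{1+\|E[|z|^2uu']\|}{p}+\frac{|\tau|^2(\|\Sigma_0\|+\|Q\|)}{p^2},\qquad \Lambda^{\mathbf{IC}}=\frac{1+\lambda|b|^2}{h}.$$

The last assumption asks that this upper bound have the right order.

ASSUMPTION 3: *Nondegeneracy.* $\varsigma\ge\Lambda/K$, and the variables $\xi^2/\varsigma$ are uniformly integrable over $n$.

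For a distribution that does not change with $n$, Assumptions 2 and 3 require only finite fourth moments, positive $\sigma_j$ and $\varsigma$, and, for **IC**, a nonsingular $\Sigma$.

# 3. THEORETICAL RESULTS

Section 3.1 states the main result. Sections 3.2–3.4 give its ingredients. Proofs are in Appendix A.

## 3.1. THE RANGE OF VALID INFERENCE

Fix positive integers $\bar p_n$. Call a sequence of distributions *admissible* if it has $p\le\bar p_n$ and satisfies Assumptions 1–3 for some $K$.

PROPOSITION 1 — Exact range of valid inference:

*(i) The limit $\sqrt{n/\varsigma}\,(\hat\beta-\beta)\xrightarrow{d}\mathcal N(0,1)$ holds along every admissible sequence if and only if*

$$\bar p_n=o(n)\ \text{ for }\mathbf{SN},\qquad \bar p_n=o(\sqrt n)\ \text{ for }\mathbf{IC}.$$

*(ii) The same conditions are necessary and sufficient for the two-sided test based on $T_n$ to have its nominal asymptotic size along every admissible sequence with $\tau=0$ and $E[uz']=0$.*

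*(iii) An estimator $\check\beta$ with $\sqrt{n/\varsigma}\,(\check\beta-\beta)\xrightarrow{d}\mathcal N(0,1)$ along every admissible sequence exists if and only if*

$$\log\bar p_n=o(n)\ \text{ for }\mathbf{SN},\qquad \bar p_n=o(n)\ \text{ for }\mathbf{IC}.$$

*In these ranges Procedure 1 below is such an estimator, and Appendix B gives $\check\varsigma$ with $\check\varsigma/\varsigma\xrightarrow{p}1$. Neither requires knowledge of $K$.*

The condition $E[uz']=0$ is automatic except for overidentified TSLS. The proof of (ii) also covers the shifted t-test of Fedchenko (2026, Proposition 5).

## 3.2. LARGE SAMPLE PROPERTIES OF THE CONVENTIONAL ESTIMATOR

PROPOSITION 2 — Expansion of $\hat\beta$: *Under Assumptions 1 and 2,*

$$\hat\beta-\beta-\mathbb P_n\xi=\begin{cases}O_p(1/n)&\text{for }\mathbf{SN},\text{ if }\log p=o(n),\\ O_p(p\sqrt\Lambda/n)&\text{for }\mathbf{IC},\text{ if }p=o(\sqrt n).\end{cases}$$

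The **SN** remainder does not grow with $p$. It matters because the standard error $\sqrt{\varsigma/n}$ can shrink like $1/\sqrt{np}$. If a common factor keeps $\varsigma$ away from zero, the remainder is negligible whenever $\log p=o(n)$.

### 3.2.1. WHEN DOES THE T-TEST FAIL?

A *balanced experiment* has $D\sim\text{Bernoulli}(1/2)$ and $x=z=(D,1)'$, so that $\hat\tau$ is the difference in means. Consider outcomes

$$y_j=\sqrt\rho\,F+\sqrt{1-\rho}\,\varepsilon_j. \tag{1}$$

Here $F$ is a symmetric random sign. The $\varepsilon_j$ share a fixed bounded distribution with mean zero, variance one, and third moment $\kappa$. The variables $D,F,\varepsilon_1,\dots,\varepsilon_p$ are independent, as they would be if the treatment affected nobody.

PROPOSITION 3 — The t-statistic at the boundary: *In a balanced experiment with outcomes (1), Assumptions 1–3 hold in each case below, with $K$ independent of $\gamma\in(0,\infty)$.*

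*(i) For **SN**, if $\rho=0$ and $p/n\to\gamma$, then $T_n\xrightarrow{d}\mathcal N(\kappa\sqrt\gamma/2,\,1)$.*

*(ii) For **IC**, if $\rho\in(0,1)$ and $p/\sqrt n\to\gamma$, then $T_n\xrightarrow{d}\mathcal N(-\kappa\gamma\sqrt{\rho(1-\rho)}/2,\,1)$.*

*In both cases $\sqrt{n/\varsigma}\,\hat\beta$ has the same limit as $T_n$.*

By a diagonal argument over $\gamma$, the null rejection probability can tend to one if $\bar p_n/n\to\infty$ for **SN**, or $\bar p_n/\sqrt n\to\infty$ for **IC**.

## 3.3. A DEBIASED ESTIMATOR

The estimator removes the bias from the weights and applies them to component effects computed on other observations. Let $U_r$ denote the average over ordered $r$-tuples of distinct observations in a given subsample. Put

$$k=\lceil16\log(np)\rceil,\qquad g_j=(y_j,y_j^2)',\qquad w=(1,y')',\qquad f_\alpha(\theta)=(\theta_2-\theta_1^2)^{\alpha/2},$$

for $\alpha=\pm1$, so that $\sigma_j^\alpha=f_\alpha(E[g_j\mid D=0])$.

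PROCEDURE 1: *Debiased Summary Index Estimator.* Split the sample into five folds of size $N=\lfloor n/5\rfloor$. Write $\mathbb P_{(l)}$ for the mean over fold $l$.

1. Divide the controls in fold 1 into $k$ equal blocks, discarding any remainder. Let $\theta_j^\circ$ be the coordinatewise median of the block means of $g_j$. For **IC**, let $G_\circ$ be the first matrix, in a fixed list of all rational positive definite matrices, such that
$$\big|\mathbb P_{(1)}\min\{(v'w)^2,\sqrt{n/p}\}-1\big|\le1/4\quad\text{whenever }v'G_\circ v=1 .$$

2. On the controls in fold 2, compute
$$\check f_{\alpha,j}=\sum_{r=0}^k\frac1{r!}\,U_r\,\nabla^rf_\alpha(\theta_j^\circ)[g_{1j}-\theta_j^\circ,\dots,g_{rj}-\theta_j^\circ].$$
Let $\check s_2=(\check f_{1,j})_{j\le p}$, and compute $\check s_4$ in the same way on fold 4.

3. For **IC**, let $\check\Omega$ be the lower right $p\times p$ block of the following matrix, computed on fold 3:
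$$\sum_{r=0}^kU_r\big[(I-G_\circ^{-1}w_1w_1')\cdots(I-G_\circ^{-1}w_rw_r')\big]G_\circ^{-1}.$$

4. Set $\check A=p^{-1}(\check f_{-1,j})_{j\le p}$ for **SN** and $\check A=\check s_2'\check\Omega/(\check s_2'\check\Omega\check s_4)$ for **IC**. Compute $\check A\hat\tau_{(5)}$, where $\hat\tau_{(5)}$ uses fold 5.

5. Let $\check\beta$ be the average of this estimate over the five cyclic relabelings of the folds. Set $\check\beta=0$ if any step is undefined.

PROPOSITION 4 — Expansion of $\check\beta$: *Under Assumptions 1 and 2,*

$$\check\beta-\beta-\mathbb P_n\xi=\begin{cases}O_p(\sqrt\Lambda/n)&\text{for }\mathbf{SN},\text{ if }\log p=o(n),\\ O_p(\sqrt{\Lambda p}/n)&\text{for }\mathbf{IC},\text{ if }p=o(n).\end{cases}$$

The main difficulty is Step 3. The variance of an $r$th-order term is a sum over $r!$ permutations. Bounding every summand by the largest one costs a logarithmic factor in the range of $p$, because $r$ runs up to order $\log n$. The next result shows that most permutations contribute very little.

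PROPOSITION 5 — Variance of averaged matrix products: *Let $w_1,\dots,w_N\in\mathbb R^d$ be i.i.d. with $E[ww']=I$ and $E[(v'w)^4]\le K$ for all unit $v$. Put $H_i=w_iw_i'-I$. For $2\le r\le N$, unit vectors $v,\bar v$, and fixed matrices with $\|B_l\|\le1$,*

$$E\Big[\big(U_r\,v'H_1B_1H_2\cdots B_{r-1}H_r\bar v\big)^2\Big]\le\frac{r^5(8K)^r\max(d,r^{12})^{r-1}}{N(N-1)\cdots(N-r+1)} .$$

## 3.4. OPTIMALITY

PROPOSITION 6 — No estimator extends the range: *Fix $\gamma\in(0,1/2]$. In each case below there are families $\mathcal P_n$ of balanced experiments, satisfying Assumptions 1–3 uniformly, such that every estimator $\bar\beta$ obeys the stated bound.*

*(i) For **SN** with $p=\lfloor e^{\gamma n}\rfloor$,*

$$\liminf_n\ \sup_{P\in\mathcal P_n}P\big(|\bar\beta-\beta|>\sqrt\varsigma\big)\ge1/2 .$$

*(ii) For **IC** with $p=\lfloor\gamma n\rfloor$,*

$$\limsup_n\ \inf_{P\in\mathcal P_n}P\big(|\bar\beta-\beta|\le\sqrt{\varsigma/n}\big)\le2\Phi\big(\sqrt{1-\gamma/6}\big)-1 .$$

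The two obstacles differ. For **SN**, the reciprocal of a standard deviation cannot be estimated with small enough bias, and the error exceeds the standard error by a factor of at least $\sqrt n$. For **IC**, learning the weights uses up a fixed fraction of the information. Part (ii) therefore rules out the variance $\varsigma$, but not the rate.

# 4. NUMERICAL ILLUSTRATION

Let $\varepsilon_j$ in (1) be a standardized indicator of an event with probability $0.1$, so that $\kappa=8/3$. Table II evaluates the limits in Proposition 3.

TABLE II

LIMITING NULL REJECTION PROBABILITY OF THE 5% T-TEST

| Summary index | $\gamma=0.25$ | $\gamma=0.5$ | $\gamma=1$ | $\gamma=2$ |
|---|---|---|---|---|
| **SN**, $\rho=0$, $p/n\to\gamma$ | 0.10 | 0.16 | 0.27 | 0.47 |
| **IC**, $\rho=1/2$, $p/\sqrt n\to\gamma$ | 0.05 | 0.06 | 0.10 | 0.27 |

Notes: The entries are asymptotic values, not simulated finite-sample sizes.

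For scale, an **IC** index with 20 components and 400 observations has $p/\sqrt n=1$.

# 5. CONCLUSION

Table I completes the large sample theory of the two indices in the number of components. It has three implications for practice.

1. The relevant measure of dimension is $p/n$ for an **SN** index and $p/\sqrt n$ for an **IC** index.
2. Random assignment does not protect the conventional t-test when many skewed outcomes are standardized on the control group.
3. The distortion in Proposition 3 is a bias, so a corrected variance estimator does not remove it. The point estimator has to change.

The analysis assumes i.i.d. sampling and a fixed number of regressors. For indices with a final standardization, only the t-test results are established here. The **IC** version of Procedure 1 shows what is statistically attainable; no claim is made that it is fast to compute.

# A. PROOFS AND AUXILIARY RESULTS

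Throughout, $\delta=\sqrt{p/n}$. For a matrix $L$ with $p$ columns, write $\|L\|_u^2=E[|z|^2|Lu|^2]$, holding $L$ fixed.

Assumptions 1 and 2 bound $|\tau_j|$, $E[u_j^4]$, and $E[t_j^2]$, so $\|I\|_u\le C\sqrt p$. For **IC**, $\Sigma^{-1/2}u=\tilde y-E[\tilde yz']\Upsilon x$ and $b=E[\tilde y\omega]$. Also $h\ge\sigma_1^2/\Sigma_{11}\ge c$ by the Cauchy–Schwarz inequality. Hence

$$\|L\|_u\le C|L\Sigma^{1/2}|,\qquad |b|\le C,\qquad \lambda\le E|\tilde t|^2\le Cp. \tag{2}$$

For both indices, $\|A\|_u^2\le C\Lambda$ and $E[(\psi\tau)^2]\le C\Lambda$. With the next result, this gives $\varsigma\le C\Lambda$.

PROPOSITION A.1 — Component estimates: *If $L$ is independent of the sample, then $E|L\vartheta|^2\le C\|L\|_u^2$ and*

$$L(\hat\Gamma-\Gamma)=O_p(\|L\|_u/\sqrt n),\qquad L(\hat\tau-\tau-\mathbb P_n\vartheta)=O_p(\|L\|_u/n).$$

PROOF We have $\hat\Gamma-\Gamma=\mathbb P_n[uz']\hat\Upsilon$ and $E[uz']\Upsilon=0$. Therefore

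$$\hat\Gamma-\Gamma=(\mathbb P_n-E)[uz']\,\Upsilon+E[uz'](\hat\Upsilon-\Upsilon)+(\mathbb P_n-E)[uz'](\hat\Upsilon-\Upsilon).$$

Here $|LE[uz']|\le\|L\|_u$ and $E|L(\mathbb P_n-E)[uz']|^2\le\|L\|_u^2/n$. A fixed-dimensional Taylor expansion gives $\hat\Upsilon-\Upsilon=O_p(n^{-1/2})$ and $(\hat\Upsilon-\Upsilon)e_1=\mathbb P_n\phi+O_p(1/n)$. *Q.E.D.*

PROPOSITION A.2 — Conventional scale estimates: *$|\hat s-s|=O_p(\delta)$ and $|\hat s-s-\mathbb P_nt|_1=O_p(\delta^2)$. If $\log p=o(n)$, then $\min_j\hat\sigma_j/\sigma_j\ge1/2$ with probability tending to one.*

PROOF Condition on the treatments, with $n_0\ge p_0n/2$ controls. Write $\hat\sigma_j^2-\sigma_j^2=m_j-(\hat\mu_j-\mu_j)^2$, where $m_j$ is the control mean of $(y_j-\mu_j)^2-\sigma_j^2$. The expectations of $m_j^2$, $(\hat\mu_j-\mu_j)^2$, and $(\hat\mu_j-\mu_j)^4$ are at most $C/n$. Since $|\hat\sigma_j-\sigma_j|\le|\hat\sigma_j^2-\sigma_j^2|/\sigma_j$, the first claim follows. The second follows from

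$$\hat\sigma_j-\sigma_j=\frac{np_0}{n_0}\mathbb P_nt_j-\frac{(\hat\mu_j-\mu_j)^2+(\hat\sigma_j-\sigma_j)^2}{2\sigma_j}, \tag{3}$$

because $np_0/n_0=1+O_p(n^{-1/2})$ and $|\mathbb P_nt|_1=O_p(p/\sqrt n)$.

For the last claim, pair the controls. Then $n_0\hat\sigma_j^2\ge\sum_{l\le n_0/2}X_l$, where $X_l=(y_{2l,j}-y_{2l-1,j})^2/2$. The $X_l$ are i.i.d. and nonnegative, with mean $\sigma_j^2$ and bounded second moment. Chernoff's bound, using $e^{-x}\le1-x+x^2/2$ for $x\ge0$, gives $P(\hat\sigma_j^2<\sigma_j^2/4)\le e^{-cn}$ for large $n$. Take a union bound over $j$. *Q.E.D.*

PROOF *of Proposition 2* For **SN**, put $\psi_j=-t_j/(p\sigma_j^2)$. Proposition A.2 and the identity

$$\frac1{\hat\sigma_j}-\frac1{\sigma_j}=-\frac{\hat\sigma_j-\sigma_j}{\sigma_j^2}+\frac{(\hat\sigma_j-\sigma_j)^2}{\sigma_j^2\hat\sigma_j} \tag{4}$$

give $|\hat A-A|=O_p((np)^{-1/2})$ and $|\hat A-A-\mathbb P_n\psi|_1=O_p(1/n)$. Proposition A.1 gives $|\hat\tau-\tau|=O_p(\delta)$. Each term on the right of

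$$\hat\beta-\beta-\mathbb P_n\xi=(\hat A-A-\mathbb P_n\psi)\tau+A(\hat\tau-\tau-\mathbb P_n\vartheta)+(\hat A-A)(\hat\tau-\tau)$$

is therefore $O_p(1/n)$.

For **IC**, put $\hat a=\Sigma^{-1/2}\hat s/\sqrt h$, $\hat b=\Sigma^{-1/2}\hat\tau$, and

$$\Xi=\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2}-I=\mathbb P_nH-(\mathbb P_n\tilde y)(\mathbb P_n\tilde y)'.$$

Then

$$\sqrt h\,\hat\beta=\frac{\hat a'(I+\Xi)^{-1}\hat b}{\hat a'(I+\Xi)^{-1}\hat a}. \tag{5}$$

By Propositions A.1 and A.2, $\hat a-a$ and $\hat b-b$ are $O_p(\delta)$. They equal $\mathbb P_n\tilde t$ and $\mathbb P_n\Sigma^{-1/2}\vartheta$ up to $O_p(\delta^2)$.

Assumption 2 gives $E|H|^2\le Kp^2$ and $E|Hv|^2\le Kp|v|^2$. Hence $\|\Xi\|=O_p(p/\sqrt n)=o_p(1)$ and $|\Xi\hat a|+|\Xi\hat b|=O_p(\delta)$. Using $(I+\Xi)^{-1}=I-\Xi+\Xi(I+\Xi)^{-1}\Xi$, the numerator and denominator of (5) are

$$a'b+\mathbb P_n(\tilde t'b+a'\Sigma^{-1/2}\vartheta-a'Hb)+O_p(\delta^2),\qquad 1+\mathbb P_n(2a'\tilde t-a'Ha)+O_p(\delta^2).$$

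The two sample means are $O_p(\delta)$. Dividing gives the claim, since $1/h\le\Lambda$. The same bounds show that $|(\hat A-A)\Sigma^{1/2}|=O_p(\delta/\sqrt h)$. *Q.E.D.*

PROOF *of Proposition 3* In both cases,

$$s=\vec1_p,\quad A=\vec1_p'/p,\quad h=\frac{p}{1-\rho+\rho p},\quad \vartheta=2(2D-1)y,\quad t_j=(1-D)(y_j^2-1),\quad \varsigma=\frac4h .$$

Also $\Lambda\le3/h$. Linear forms in $y$ are weighted sums of independent bounded variables, so $\tilde y$ is uniformly sub-Gaussian. Assumptions 1–3 follow. For isotropic sub-Gaussian vectors and $p=O(n)$, $\|\mathbb P_nH\|=O_p(\delta)$ (Vershynin (2018, Theorem 4.6.1)).

Let $Z=(\mathbb P_nt)'\Sigma^{-1}\mathbb P_n\vartheta$. In this double sum, the off-diagonal terms have mean zero and total variance $O(p/n^2)$. The diagonal summands $t_i'\Sigma^{-1}\vartheta_i$ are bounded by $Cp$. Since $E[y_j^2y_l]=\kappa(1-\rho)^{3/2}1\{j=l\}$,

$$Z=-\frac{\kappa(1-\rho)^{3/2}\operatorname{tr}\Sigma^{-1}}{n}+O_p\Big(\frac{\sqrt p}{n}+\frac{p}{n^{3/2}}\Big)=-\frac pn\big\{\kappa\sqrt{1-\rho}+o_p(1)\big\}. \tag{6}$$

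In case (i), the outcomes are bounded, so the squared errors in (3) and (4) have second moments $O(n^{-2})$. Hence $|\hat A-A+\mathbb P_nt'/p|=O_p(1/(n\sqrt p))$. With Proposition A.1 and $h=p$,

$$\hat\beta=\mathbb P_nA\vartheta-Z/h+O_p(n^{-3/2}).$$

In case (ii), the denominator of (5) tends to one. Put $R=(I+\Xi)^{-1}-I$, so that $\|R\|=O_p(\delta)$. The numerator is

$$a'\hat b+a'R\hat b+(\hat a-a)'\hat b+O_p(\delta^3).$$

Given the outcomes and the arm sizes $n_0,n_1$, the treated units are a simple random sample. Then $R$ is fixed, while $\hat b$ has mean zero and covariance $\frac n{n-1}(n_0^{-1}+n_1^{-1})(I+\Xi)$. Thus $a'R\hat b=O_p(\delta/\sqrt n)$. Also $(\hat a-a)'\hat b=Z/\sqrt h+O_p(\delta^3)$. Since $\delta^3=O(n^{-3/4})$,

$$\hat\beta=\mathbb P_nA\vartheta+Z/h+o_p(n^{-1/2}).$$

Multiply the two expansions by $\sqrt{n/\varsigma}=\sqrt{nh}/2$ and apply (6), noting that $h\to1/\rho$ in case (ii). This gives the stated limits.

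Finally, $\hat V=n(v_0/n_0+v_1/n_1)$, where $v_0,v_1$ are the within-arm sample variances of $\hat Ay$. In both cases,

$$\mathbb P_n((\hat A-A)y)^2\le|(\hat A-A)\Sigma^{1/2}|^2\,\|\mathbb P_n\tilde y\tilde y'\|=o_p(1/h).$$

So $hv_0$ and $hv_1$ tend to one, and $\hat V/\varsigma\xrightarrow{p}1$. *Q.E.D.*

PROOF *of Proposition 5* Denote the kernel by $q(1,\dots,r)$. It has mean zero in each argument, so kernels on different index sets are uncorrelated. The second moment is therefore

$$\frac{\sum_\pi S_\pi}{N(N-1)\cdots(N-r+1)},\qquad S_\pi=E[q(1,\dots,r)\,q(\pi(1),\dots,\pi(r))],$$

where $\pi$ ranges over permutations. Put $\bar d=\max(d,r^{12})$.

*Step 1: the fourth-moment tensor.* Let $T=E[H_1\otimes H_1]=E[w^{\otimes4}]-I\otimes I$. Contract $\ell\in\{0,\dots,4\}$ of its indices with unit vectors $v_1,\dots,v_\ell$. Let $\bar w$ be an independent copy of $w$. The contracted version of $E[w^{\otimes4}]$ has squared Frobenius norm

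$$E\Big[(w'\bar w)^{4-\ell}\prod_{i\le\ell}(v_i'w)(v_i'\bar w)\Big]\le K\,E\Big[|\bar w|^{4-\ell}\prod_{i\le\ell}|v_i'\bar w|\Big]\le K^2d^{(4-\ell)/2}.$$

Both inequalities are Hölder's, and the second uses $E|w|^4\le Kd^2$. Each factor of $I\otimes I$ has Frobenius norm $\sqrt d$ if untouched and at most one otherwise. Hence

$$|T\text{ with }\ell\text{ indices contracted}|\le2K\bar d^{\,1-\ell/4}. \tag{7}$$

Any grouping of the remaining indices into rows and columns gives a matrix whose operator norm obeys (7). The case $\ell=1$ has a further consequence: if the four indices of $T$ are split one against three, the operator norm is at most $2K\bar d^{\,3/4}$.

*Step 2: a bound for one permutation.* Form a multigraph on $\{1,\dots,r\}$ from the two paths $1,\dots,r$ and $\pi(1),\dots,\pi(r)$. By independence, $S_\pi$ is obtained by placing $T$ at every vertex and a matrix $B_l$ on every edge, and summing over all indices. The four indices at the ends of the paths are contracted with $v$ or $\bar v$. Call a vertex *interior* if it is an end of neither path.

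Fix any ordering of the vertices and perform the summation in that order. At each stage, the partial result is a tensor indexed by the edges from processed to unprocessed vertices. The next vertex acts on it as a matrix from its edges to earlier vertices into its edges to later vertices, tensored with the identity. The $B_l$ do not increase norms. So $|S_\pi|$ is at most the product of the operator norms of these vertex matrices.

By (7), this product is at most $(2K)^r\bar d^{\,r-1}$. Call an interior vertex *odd* if it has one or three edges to earlier vertices. Each odd vertex improves the bound by a factor $\bar d^{-1/4}$.

*Step 3: choosing the ordering.* Let $m$ be the number of pairs $\{i,i+1\}$ that are not adjacent in the second path. At least $m-4$ interior vertices lie on an edge of multiplicity one. The edges at such a vertex have multiplicities $(1,1,1,1)$ or $(2,1,1)$. Under a uniformly random ordering, the vertex is odd with probability $2/5$ in the first case and $1/3$ in the second. Some ordering therefore has at least $(m-4)_+/3$ odd vertices, which gives

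$$|S_\pi|\le(2K)^r\bar d^{\,r-1}\bar d^{-(m-4)_+/12}\le(2K)^r\bar d^{\,r-1}r^{4-m}.$$

*Step 4: counting.* A permutation with a given $m$ arises by cutting $1,\dots,r$ into $m+1$ intervals and then ordering and orienting them. The number of such permutations is at most

$$\binom{r-1}{m}(m+1)!\,2^{m+1}\le4^rr^m .$$

Summing over $m=0,\dots,r-1$ gives $\sum_\pi|S_\pi|\le r^5(8K)^r\bar d^{\,r-1}$. *Q.E.D.*

PROPOSITION A.3 — Debiased scale estimates: *Let $\log p=o(n)$ and $\lambda_0=\|\Sigma_0\|+\|Q\|$. Define*

$$\varrho_j=\check f_{\alpha,j}-\sigma_j^\alpha-\alpha\sigma_j^{\alpha-1}\mathbb P_{(2)}t_j .$$

*Then $|\varrho|=O_p(\sqrt p/n)$, and $v'\varrho=O_p(|v|\sqrt{\lambda_0}/n)$ for any nonrandom $v$.*

PROOF Let $\theta_j=E[g_j\mid D=0]$. There is an $\epsilon>0$, not depending on $j$ or $n$, such that $f_\alpha$ is holomorphic and bounded by $C$ on the complex polydisc of radius $5\epsilon$ around $\theta_j$.

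Since $k=o(n)$, each coordinate of each block mean is within $\epsilon$ of its target with probability at least $3/4$ for large $n$. By Hoeffding's inequality, all coordinates of all $\theta_j^\circ$ are within $\epsilon$ of their targets, except with probability at most $2pe^{-k/8}+o(1)=o(1)$. Condition on such a fold 1 and on the treatments in fold 2, with $N_0\ge cn$ controls there.

Let $P_j$ be the degree-$k$ Taylor polynomial of $f_\alpha$ at $\theta_j^\circ$. The polydisc of radius $\epsilon$ around $\theta_j$ lies within radius $2\epsilon$ of $\theta_j^\circ$, and $f_\alpha$ is bounded within radius $4\epsilon$ of $\theta_j^\circ$. Cauchy's estimates give $|P_j-f_\alpha|\le C2^{-k}\le C/(np)$ on the first polydisc. Thus, at $\theta_j$, the value and gradient of $P_j$ are within $C/(np)$ of those of $f_\alpha$. Its partial derivatives of order $r$ there are at most $Cr!\,\epsilon^{-r}$.

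Put $\zeta_{ij}=g_{ij}-\theta_j$. Substituting $g_{ij}-\theta_j^\circ=\zeta_{ij}+(\theta_j-\theta_j^\circ)$ and collecting terms gives

$$\check f_{\alpha,j}=\sum_{r=0}^k\frac1{r!}U_r\,\nabla^rP_j(\theta_j)[\zeta_{1j},\dots,\zeta_{rj}].$$

Up to an error with $L^2$ norm $C/(np)$, the terms $r=0,1$ sum to

$$\sigma_j^\alpha+\alpha\sigma_j^{\alpha-1}(Np_0/N_0)\mathbb P_{(2)}t_j .$$

Since $Np_0/N_0=1+O_p(n^{-1/2})$, replacing this factor by one causes an error within the claimed bounds.

For $r\ge2$, let $V_1$ and $V_2$ be the control-group covariance matrices of $(y_j)_{j\le p}$ and $(y_j^2)_{j\le p}$. Their diagonals are bounded and their operator norms are at most $C\lambda_0$. Multiply the $r$th kernel by $v_j$ and sum over $j$. The result is a sum of $2^r$ terms, indexed by $(l_1,\dots,l_r)\in\{1,2\}^r$. Each has second moment

$$\bar v'(V_{l_1}\circ\cdots\circ V_{l_r})\bar v\qquad\text{for some }\bar v\text{ with }|\bar v_j|\le C\epsilon^{-r}|v_j|,$$

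where $\circ$ is the entrywise product. Schur's inequality states that $\|V\circ\bar V\|\le\|V\|\max_j\bar V_{jj}$ for positive semidefinite matrices. The summed kernel thus has second moment at most $C^r\lambda_0|v|^2$.

This kernel is symmetric and has mean zero in each argument. The second moment of its U-statistic is therefore smaller by the factor $\binom{N_0}{r}^{-1}\le(r/N_0)^r$. As $k=o(n)$, the terms $r\ge2$ have total $L^2$ norm at most

$$\sqrt{\lambda_0}\,|v|\sum_{r=2}^k(Cr/n)^{r/2}\le C\sqrt{\lambda_0}\,|v|/n .$$

For $v=e_j$, only diagonal entries of $V_1,V_2$ enter, so $\lambda_0$ can be replaced by a constant. Summing squares over $j$ gives the bound on $|\varrho|$. *Q.E.D.*

PROPOSITION A.4 — Debiased inverse covariance matrix: *Suppose $p=o(n)$, $\Sigma$ is nonsingular, and $E[(v'\tilde y)^4]\le K$ for all unit $v$. Write*

$$\Sigma^{1/2}\check\Omega\Sigma^{1/2}=I-\mathbb P_{(3)}H+R .$$

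*On an event determined by fold 1 whose probability tends to one, $E[(v'R\bar v)^2\mid\text{fold }1]\le Cp/n^2$ for all unit $v,\bar v$.*

PROOF Let $G=E[ww']$ and $M=\sqrt{n/p}$. The map $x\mapsto\min(x^2,M)$ is $2\sqrt M$-Lipschitz and vanishes at zero. Symmetrization and the contraction inequality (Ledoux and Talagrand (1991, Theorem 4.12)) give

$$E\sup_{v'Gv\le2}\big|\mathbb P_{(1)}\min\{(v'w)^2,M\}-v'Gv\big|\le C\sqrt{Mp/n}+C/M\to0,$$

where $C/M$ bounds the truncation bias.

Suppose the supremum is at most $1/8$. Rational matrices close to $G$ then satisfy Step 1, so $G_\circ$ exists. Let $v'G_\circ v=1$. If $v'Gv>2$, shrinking $v$ and using monotonicity shows that the truncated mean at $v$ is at least $15/8$, contrary to Step 1. Hence $v'Gv\le2$, and then $|v'Gv-1|\le3/8$.

Condition on such a fold 1. Change coordinates from $w$ to $\tilde w=(1,\tilde y')'$, transforming $G_\circ$ accordingly. The lower right block of the matrix in Step 3 becomes $\Sigma^{1/2}\check\Omega\Sigma^{1/2}$. In these coordinates $G=I$, and $\Delta=I-G_\circ^{-1}$ has $\|\Delta\|\le1/2$.

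Put $\bar H_i=\tilde w_i\tilde w_i'-I$ and $B_l=\Delta^lG_\circ^{-1}$. Then $\sum_{l\ge0}B_l=I$ and $\sum_{l\ge0}\|B_l\|\le3$. Each factor in Step 3 equals $\Delta-G_\circ^{-1}\bar H_i$, so the matrix there is

$$\sum_{r=0}^k(-1)^r\sum_{l_0+\dots+l_r\le k-r}U_r\big[B_{l_0}\bar H_1B_{l_1}\cdots\bar H_rB_{l_r}\big].$$

The terms $r=0,1$ give $I-\mathbb P_{(3)}\bar H$, apart from tails whose bilinear forms have $L^2$ norm at most $Ck2^{-k}\le C/n$. Proposition 5 applies to $\tilde w$ with constant $8(1+K)$. The remaining terms therefore have total $L^2$ norm at most

$$n^{-1/2}\sum_{r=2}^kC^r\Big(\frac{\max(p+1,r^{12})}{n}\Big)^{(r-1)/2}.$$

The term $r=2$ is $O(\sqrt p/n)$. Since $p=o(n)$ and $k=O(\log n)$, the rest is bounded by a geometric series with sum $O((p+k^{12})n^{-3/2})=o(\sqrt p/n)$. *Q.E.D.*

PROOF *of Proposition 4* Consider one labeling of the folds. Since $\check A$ is independent of fold 5, Proposition A.1 gives

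$$\check A\hat\tau_{(5)}-\beta=\mathbb P_{(5)}A\vartheta+(\check A-A)\tau+O_p\big(\sqrt\Lambda/n+\|\check A-A\|_u/\sqrt n\big). \tag{8}$$

For **SN**, Proposition A.3 gives $|\check A-A|=O_p((np)^{-1/2})$, and so $\|\check A-A\|_u=O_p(\sqrt{\Lambda/n})$. With $v=\tau/p$, it also gives

$$(\check A-A)\tau=\mathbb P_{(2)}\psi\tau+O_p(\sqrt\Lambda/n).$$

For **IC**, put $a_l=\Sigma^{-1/2}\check s_l/\sqrt h$ for $l=2,4$, and $\tilde\Omega=\Sigma^{1/2}\check\Omega\Sigma^{1/2}$. Then

$$\sqrt h\,\check A\Sigma^{1/2}=a_2'\tilde\Omega/(a_2'\tilde\Omega a_4).$$

By Proposition A.3, $a_l=a+\mathbb P_{(l)}\tilde t+O_p(\sqrt p/n)$ and $|a_l-a|=O_p(\delta)$. Given fold 1, the objects $a_2,\tilde\Omega,a_4$ are independent, so Proposition A.4 applies conditionally on $a_2,a_4$. Also $v'(\mathbb P_{(3)}H)\bar v=O_p(|v||\bar v|/\sqrt n)$ for vectors independent of fold 3. Therefore

$$\begin{aligned}a_2'\tilde\Omega b&=a'b+\mathbb P_{(2)}\tilde t'b-\mathbb P_{(3)}a'Hb+O_p(|b|\sqrt p/n),\\ a_2'\tilde\Omega a_4&=1+(\mathbb P_{(2)}+\mathbb P_{(4)})a'\tilde t-\mathbb P_{(3)}a'Ha+(\mathbb P_{(2)}\tilde t)'\mathbb P_{(4)}\tilde t+O_p(\sqrt p/n).\end{aligned}$$

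The product of the two fold means has second moment $|E[\tilde t\tilde t']|^2/N^2\le C\lambda p/n^2$. The linear terms are $O_p(\sqrt{(1+\lambda)/n})$, with an extra factor $|b|$ in the first line. Since $\lambda\le Cp$, division gives

$$\sqrt h(\check A-A)\tau=\mathbb P_{(2)}\tilde t'b-\mathbb P_{(3)}a'Hb-(a'b)\big\{(\mathbb P_{(2)}+\mathbb P_{(4)})a'\tilde t-\mathbb P_{(3)}a'Ha\big\}+O_p\Big(\frac{|b|\sqrt{(1+\lambda)p}}{n}\Big).$$

By (2), the remainder divided by $\sqrt h$ is $O_p(\sqrt{\Lambda p}/n)$.

Summing the conditional second moments of $a_2'(\tilde\Omega-I)e_j$ over $j$ shows that $|a_2'\tilde\Omega-a'|=O_p(\delta)$. Thus $\|\check A-A\|_u=O_p(\delta/\sqrt h)$ by (2), and the remainder in (8) is also $O_p(\sqrt{\Lambda p}/n)$.

For either index, each fold plays each role once over the five relabelings. The linear terms therefore average to the mean of $\xi$ over $5N$ observations. This differs from $\mathbb P_n\xi$ by $O_p(\sqrt\varsigma/n)$. *Q.E.D.*

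PROOF *of Proposition 6* *(i)* Choose $\underline\theta\in(0,1)$ so small that

$$\eta=\frac{1-\sqrt{\underline\theta}}{1+\sqrt{\underline\theta}}\quad\text{satisfies}\quad\eta^2>e^{-\gamma/2}.$$

Let $y_j=D+\varepsilon_j$, where the $\varepsilon_j\in\{-1,0,1\}$ are independent of each other and of $D$. Set $P(\varepsilon_j=1)=P(\varepsilon_j=-1)=\theta_j^2/2$, with $\theta_j\in[\underline\theta,1]$. Then $\beta=p^{-1}\sum_j\theta_j^{-1}$ and

$$\xi=\frac1p\sum_j\Big\{\frac{2(2D-1)\varepsilon_j}{\theta_j}-\frac{(1-D)(\varepsilon_j^2-\theta_j^2)}{\theta_j^3}\Big\}.$$

Given $D$, the summands are independent, centered, and bounded. So $\varsigma\ge E[D\xi^2]=2/p$ and $E[\xi^4]\le C/p^2$. The matrices in $\Lambda$ are diagonal, so $\Lambda\le C/p$. Assumptions 1–3 thus hold uniformly.

Let $\mathcal E$ be the error of best uniform approximation of $1/\theta$ on $[\underline\theta,1]$ by polynomials of degree $2n$, attained at $q$. The polynomial $1-\theta q(\theta)$ has degree at most $2n+1$, is bounded by $\mathcal E$ on the interval, and equals one at zero. Chebyshev's extremal inequality bounds its value at zero by $\mathcal E\eta^{-(2n+1)}$. Hence $\mathcal E\ge\eta^{2n+1}$, and $\mathcal E\sqrt p\to\infty$.

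By Hahn–Banach duality, there are probability measures $\pi_0,\pi_1$ on $[\underline\theta,1]$ with the same first $2n$ moments and with means of $1/\theta$ that differ by $2\mathcal E$. Draw the $\theta_j$ i.i.d. from either measure. Given the treatments, the likelihood of component $j$ is a polynomial of degree at most $2n$ in $\theta_j$. The data therefore have the same distribution under both priors.

For one of the priors, $\bar\beta$ is then at distance at least $\mathcal E$ from the prior mean of $\beta$ with probability at least $1/2$. Under either prior, $\beta$ is within $O_p(p^{-1/2})=o_p(\mathcal E)$ of its mean. Since $\sqrt\varsigma=o(\mathcal E)$ uniformly, the claim follows.

*(ii)* Let $e=\vec1_p/\sqrt p$, and let the columns of $O$ be an orthonormal basis of $e^\perp$. Take

$$y=\{\theta(D-\tfrac12)+v'\zeta+\varepsilon\}\,e+O\zeta,\qquad|\theta|\le n^{-1/4},\quad|v|\le1,$$

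where $(\varepsilon,\zeta')'\sim\mathcal N(0,I_p)$ is independent of $D$. Then $\tau=\theta e$ and $\Sigma=\Sigma_0+\theta^2ee'/4$. The eigenvalues of $\Sigma_0$ lie in $[1/4,4]$, and $e'\Sigma_0^{-1}e=1$. Moreover,

$$\sigma_j^2=1+2(Ov)_j/\sqrt p+|v|^2/p,$$

so $|s/\sqrt p-e|\le3/p$. Uniformly over the family, it follows that

$$h/p\to1,\qquad\sqrt p\,\beta=\theta\{1+O(1/p)\},\qquad\lambda\le C\operatorname{tr}(Q)/h=O(1).$$

The variable $\sqrt p\,A\vartheta$ is Gaussian with variance tending to 4, and $pE[(\psi\tau)^2]=O(\theta^2)$. Hence $p\varsigma\to4$ and Assumptions 1–3 hold uniformly. The event in (ii) implies $|\sqrt p\,\bar\beta-\theta|\le(2+o(1))/\sqrt n$.

Use independent priors $\theta\sim\mathcal N(0,n^{-3/4})$ and $v\sim\mathcal N(0,I/n)$. They give the family probability tending to one. Let $X$ have rows $\zeta_i'$, and let $m=(2D_i-1)_{i\le n}$. The posterior of $\theta$ is Gaussian with precision

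$$\mathcal I=n^{3/4}+\tfrac14m'(I+XX'/n)^{-1}m\le n^{3/4}+\frac14\Big(n-\frac{|X'm|^2}{n+\|X\|^2}\Big).$$

Here $|X'm|^2/n\sim\chi^2_{p-1}$. The standard Gaussian matrix bound gives $\|X\|\le\sqrt n+\sqrt p+O_p(1)$, so $\|X\|^2\le4n$ with probability tending to one. Hence $4\mathcal I/n\le1-\gamma/6$ with probability tending to one. On that event, an interval of half-length $(2+o(1))/\sqrt n$ has posterior probability at most $2\Phi(\sqrt{1-\gamma/6})-1+o(1)$. Averaging over the data proves (ii). *Q.E.D.*

PROOF *of Proposition 1* *Sufficiency.* Assumption 3 and Lindeberg's theorem give $\sqrt{n/\varsigma}\,\mathbb P_n\xi\xrightarrow{d}\mathcal N(0,1)$. Because $\varsigma\ge\Lambda/K$ and $\Lambda^{\mathbf{SN}}\ge1/p$, the remainders in Propositions 2 and 4 are $o_p(\sqrt{\varsigma/n})$ in the stated ranges. This proves sufficiency in (i) and (iii).

For (ii), allow any $\tau$. Suppose that $E[uz']=0$ and that Assumption 3 holds with $A\vartheta=Au\omega$ in place of $\xi$. When $\tau=0$, this is Assumption 3 itself. Let $J=I$ for **SN** and $J=\Sigma^{1/2}$ for **IC**. In the stated ranges, the proof of Proposition 2 gives

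$$|AJ|\le C\sqrt\Lambda,\qquad|(\hat A-A)J|=o_p(\sqrt{\Lambda/p}),\qquad\|J^{-1}\|_u\le C\sqrt p .$$

By Proposition A.1, $\hat A(\hat\tau-\tau)=\mathbb P_nA\vartheta+o_p(\sqrt{\Lambda/n})$. Next,

$$\hat A\hat u\hat\omega-Au\omega=(\hat A-A)u\hat\omega+Au(\hat\omega-\omega)-\hat A(\hat\Gamma-\Gamma)x\hat\omega .$$

Since $\mathbb P_n[|z|^2|J^{-1}u|^2]=O_p(p)$, the first term has empirical $L^2$ norm $o_p(\sqrt\Lambda)$. The other two have empirical $L^2$ norm $O_p(\delta\sqrt\Lambda)$. By uniform integrability, $\mathbb P_n(A\vartheta)^2/E[(A\vartheta)^2]\xrightarrow{p}1$. Hence

$$\sqrt n\,\hat A(\hat\tau-\tau)/\hat V^{1/2}\xrightarrow{d}\mathcal N(0,1).$$

This is the shifted t-statistic, and it equals $T_n$ when $\tau=0$.

*Necessity.* Suppose the relevant growth condition fails. Then, for some $\gamma\in(0,1/2]$ and along a subsequence, $\bar p_n$ is at least $\gamma\sqrt n$, $\gamma n$, or $e^{\gamma n}$, as appropriate. For (i) and (ii), use the distributions of Proposition 3 with $\kappa\ne0$ along that subsequence. For (iii), given an estimator, choose members of $\mathcal P_n$ that come within $1/n$ of the supremum or infimum in Proposition 6. Off the subsequence, use a fixed balanced experiment with one standard normal outcome. The resulting sequence is admissible and violates the claimed limit. *Q.E.D.*

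# B. ESTIMATING STANDARD ERRORS

The variance $\varsigma$ can be estimated from the spread of estimates across independent batches. Let $q=\log(2p)$ for **SN** and $q=p$ for **IC**. Put $B=\lceil\sqrt{n/q}\rceil$ and $m=\lfloor n/(2B)\rfloor$. Apply Procedure 1 to $2B$ disjoint batches of size $m$, obtaining $\check\beta_1,\dots,\check\beta_{2B}$. Define

$$\check\varsigma=\frac{m}{2\,\Phi^{-1}(3/4)^2}\ \operatorname*{median}_{l\le B}\,(\check\beta_{2l}-\check\beta_{2l-1})^2 .$$

PROPOSITION B.1 — Variance estimation: *Under Assumptions 1–3, if $q=o(n)$, then $\check\varsigma/\varsigma\xrightarrow{p}1$. Consequently, the interval $\check\beta\pm\Phi^{-1}(1-\alpha/2)\sqrt{\check\varsigma/n}$ covers $\beta$ with probability tending to $1-\alpha$.*

PROOF We have $B\to\infty$, $m\to\infty$, and $q=o(m)$. Proposition 4 and Lindeberg's theorem therefore apply with sample size $m$. The variables $m(\check\beta_{2l}-\check\beta_{2l-1})^2/(2\varsigma)$ are i.i.d. over $l$ and converge in distribution to $\chi_1^2$.

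By Chebyshev's inequality, their empirical distribution function converges in probability to that of $\chi_1^2$ at every point. Their sample median thus converges to the unique median $\Phi^{-1}(3/4)^2$ of that distribution. Coverage follows from Proposition 1(iii) and Slutsky's theorem. *Q.E.D.*
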